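\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand*{\ZFC}{\mathsf{ZFC}}
\newcommand*{\GCH}{\mathsf{GCH}}
\newcommand*{\power}{\mathscr{P}}
\newcommand*{\calA}{\mathcal{A}}
\newcommand*{\calD}{\mathcal{D}}
\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\calW}{\mathcal{W}}
\newcommand*{\bbP}{\mathbb{P}}
\newcommand*{\bbQ}{\mathbb{Q}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\tup}[1]{\langle#1\rangle}
\newcommand*{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{thmalph}{Theorem}
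\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem*{introA}{Theorem A}
\newtheorem*{introB}{Theorem B}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}

\title[Maximal $\theta$-independent families by density]{Maximal $\theta$-independent families\\by density arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Kunen, Ryan-Smith showed that if $\kappa=2^{<\kappa}$ is $\theta^+$-strongly compact, then adding $\kappa$ Cohen subsets of $\theta$ puts a maximal $\theta$-independent family on every cardinal of cofinality at least $\kappa$. We prove this by defining the family directly from the generic function and running two density arguments. No quotient algebra, generic embedding or duality theorem is involved. The families are uniform, and if uniformity is not required then one measurable cardinal is enough. The same definition, used in an iteration with non-stationary support, proves the companion theorem for a class of measurable cardinals.
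\end{abstract}

\maketitle

\section{Introduction}

The study of maximal $\theta$-independent families for uncountable $\theta$ goes back to Kunen \cite{kunen}. A family $\calA\subseteq\power(X)$ of size at least $\theta$ is \emph{$\theta$-independent} if each of its \emph{cells}
\[
\calA^s=\{x\in X\mid(\forall A\in\dom s)(x\in A\leftrightarrow s(A)=1)\}
\]
is non-empty, where $s$ ranges over the partial functions $\calA\to2$ of size less than $\theta$. It is \emph{uniform} if every cell has size $\abs{X}$. Kunen proved that the existence of a maximal $\aleph_1$-independent family is equiconsistent with that of a measurable cardinal, and remarked that a strongly compact cardinal gives such families on a proper class of cardinals.

Ryan-Smith \cite[Theorem~A]{rs} proved this remark for general $\theta$ and from a weaker hypothesis. That result is clause (2) below without the word `uniform', and it follows from either clause.

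\begin{introA}[Section~\ref{ss:A}]
Let $\theta<\kappa$ be cardinals, with $\theta$ regular and uncountable, and let $G$ be $V$-generic for $\Add(\theta,\kappa)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mu$ is measurable in $V$ and $\theta<\mu\leq\kappa$, then in $V[G]$ every $\lambda\geq\mu$ carries a maximal $\theta$-independent family.
\item If $\kappa$ is $\theta^+$-strongly compact and $2^{<\kappa}=\kappa$ in $V$, then in $V[G]$ every cardinal $\lambda$ with $\cf(\lambda)\geq\kappa$ carries a uniform maximal $\theta$-independent family.
\end{enumerate}
\end{introA}

Clause (1) takes advantage of the fact that cells may be small. The real content of the construction in \cite{rs} is that it gives uniform families, and so we prove (2) as well.

The argument in \cite{rs} has three stages. A case of Foreman's Duality Theorem \cite{foreman} identifies a quotient $\power(X)/\mathcal{I}$ with the completion of a Cohen forcing. The size of that forcing is then matched with the value of $2^\lambda$ in the extension. Finally a family is extracted from the resulting dense embedding. Eskew and Fischer \cite{ef} also build their families through ideals and duality. We replace these stages by the formula
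\[
A_f=\{x\in Y_f\mid g(f(x))=1\}.
\]
Here $g\colon\kappa\to2$ is the generic function, $f$ runs through the non-constant functions $X\to\kappa$ modulo a ground-model ultrafilter, and $Y_f$ runs through that ultrafilter. Independence and maximality each take one density argument.

The formula also gives the second theorem of \cite{rs}.

\begin{introB}[Section~\ref{ss:B}]
Assume $\GCH$. There is a class-length iteration $\bbP$, preserving $\ZFC+\GCH$, with the following properties for every $V$-generic $G\subseteq\bbP$. If $\kappa$ is measurable in $V$, then $\kappa$ carries a maximal $\kappa$-independent family in $V[G]$, and $o(\kappa)^V=1+o(\kappa)^{V[G]}$. If $\kappa$ is not measurable in $V$, then it is not measurable in $V[G]$.
\end{introB}

Our iteration has non-stationary support, where that of \cite{rs} has Easton support. As a result no generic filter for a tail forcing has to be built, and every normal measure of the extension is generated by one from $V$. This handles all Mitchell ranks at once, including ranks $\alpha\geq\kappa$, for which the criterion used in \cite{rs} (that a measure of rank $\alpha$ concentrates on cardinals of rank $\alpha$) is not available.

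Several ingredients are borrowed. The choice of Cohen forcing in both theorems is Kunen's, as is the device of shrinking the members of the family so as to absorb null sets \cite[Lemma~2.1]{kunen}; see also \cite[\S3]{ef}. Our splitting of conditions in Lemma~\ref{lem:key} is the combinatorial content of his factorisation of $j(\Add(\theta,\kappa))$. The counting of functions by traces $S\cap x$ appears in \cite{rs}, with credit to Goldberg and a pointer to Jech and Prikry. Lemma~\ref{lem:thin} is an argument of Ketonen and Solovay \cite{ketonen,solovay}, adapted to partial strong compactness in \cite{bm,usuba}. The control of normal measures by non-stationary support and fusion is due to Friedman and Magidor \cite{fm}. The closest uses of it that we know are Ben-Neria's final cut \cite[\S7]{bn} and \cite[\S2]{gk}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation and states the results that we quote. Section~\ref{s:keys} cuts two keys: the construction itself, and a supply of ultrafilters on sets of the right size. Section~\ref{s:locks} turns them, and Section~\ref{s:ahead} lists two questions. The proof of Theorem~A is complete at the end of Section~\ref{ss:A}.

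\section{Preliminaries}\label{s:prelim}

Throughout, $\theta$ is regular and uncountable. For background see \cite{jech}.

\subsection{Independent families}\label{ss:families}
We write $\Fn(J,2,\theta)$ for the set of partial functions $J\to2$ of size less than $\theta$, ordered by reverse inclusion. Our families come indexed as $\tup{A_i\mid i\in J}$, so we index their cells by $\Fn(J,2,\theta)$. If all of these cells are non-empty then the $A_i$ are distinct.

Directly from the definition, a $\theta$-independent family on $X$ is maximal if and only if every $B\subseteq X$ includes a cell or is disjoint from a cell. A family that is maximal on $X$ is therefore maximal on every $X'\supseteq X$. Indeed, given $B\subseteq X'$, take a cell $\calA^s$ that works for $B\cap X$, and extend $s$ so that it takes the value $1$. The new cell is the same whether computed in $X$ or in $X'$.

\subsection{Large cardinals}
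When a filter is understood, `almost all' means `all in some member of the filter'. An ultrafilter on $X\subseteq\power(\lambda)$ is \emph{fine} if each $\gamma<\lambda$ belongs to almost all $x\in X$. A cardinal $\kappa>\theta$ is \emph{$\theta^+$-strongly compact} if every $\kappa$-complete filter extends to a $\theta^+$-complete ultrafilter.

\begin{thm}[{Bagaria--Magidor \cite[Theorem~4.7]{bm}}]\label{thm:bm}
If $\kappa$ is $\theta^+$-strongly compact and $\lambda\geq\kappa$, then $\power_\kappa(\lambda)$ carries a fine $\theta^+$-complete ultrafilter.
\end{thm}

For $\lambda=\kappa^+$, the critical point of the ultrapower is a measurable cardinal $\mu$ with $\theta<\mu\leq\kappa$. This is why Theorem~A(1) implies the result of \cite{rs}.

If $\calU$ is a normal measure on $\kappa$, then $o(\calU)$ is its rank in the Mitchell order, and the ordinal $o(\kappa)$ is the set of all such ranks. We use the standard identity \cite[Ch.~19]{jech}
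\begin{equation}\label{eq:rank}
o(\calU)=[\alpha\mapsto o(\alpha)]_\calU .
\end{equation}
The function on the right maps $\kappa$ into $\kappa$.

\subsection{Forcing}
For $\kappa\geq\theta$ we identify $\Add(\theta,\kappa)$ with $\Fn(\kappa,2,\theta)$. This forcing is $\theta$-closed. The following theorem is needed only for Theorem~B.

\begin{thm}[{Hamkins \cite[Theorem~10 and Lemma~13]{hamkins}}]\label{thm:hamkins}
Suppose that a set forcing factors as a non-trivial forcing of size at most $\delta$ followed by a $\delta^+$-closed forcing. If $\calW$ is a $\delta^+$-complete ultrafilter on an ordinal in the extension, then $\calW\cap V\in V$.
\end{thm}

\section{Keys}\label{s:keys}

The first lemma is the whole of the construction.

\begin{lem}\label{lem:key}
Let $\kappa>\theta$, and let $\calU$ be a non-principal $\theta^+$-complete ultrafilter on $X$. Let $F$ contain one function from each class of $\kappa^X/\calU$ that is not the class of a constant, and suppose that $\abs{F}\geq\abs{\calU}$. If $G$ is $V$-generic for $\Add(\theta,\kappa)$, then in $V[G]$ there is a maximal $\theta$-independent family on $X$, each cell of which meets every member of $\calU$.
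\end{lem}

\begin{proof}
Since $\abs{F}\geq\abs{\calU}>\theta$, there is in $V$ a map $f\mapsto Y_f$ from $F$ to $\calU$ that takes every value at least $\theta$ times. Let $g=\bigcup G$, and let $\calA$ consist of the sets
\[
A_f=\{x\in Y_f\mid g(f(x))=1\}\qquad(f\in F).
\]
By $\theta$-closure, $\Fn(F,2,\theta)$ is the same in $V$ and $V[G]$. For $s\in\Fn(F,2,\theta)$ put
\[
s_x=\{\tup{f(x),s(f)}\mid f\in\dom s\}.
\]
Almost every $x$ lies in $Y_f$ for all $f\in\dom s$, and for such $x$,
\begin{equation}\label{eq:cell}
x\in\calA^s\iff s_x\subseteq g.
\end{equation}

\emph{Independence.} Fix $s$, a set $Y\in\calU$ and a condition $p$. For almost all $x$, the ordinals $f(x)$ for $f\in\dom s$ are distinct and lie outside $\dom p$. So we may choose $x\in Y$ such that $p\cup s_x$ is a condition and \eqref{eq:cell} applies. This condition forces $x\in\calA^s\cap Y$. By density, every cell meets every member of $\calU$.

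\emph{Maximality.} Fix a name $\dot B$ for a subset of $X$ and a condition $p$. For each $x$ choose $p_x\supseteq p$ deciding whether $x\in\dot B$. By $\theta^+$-completeness, almost all of the $p_x$ make the same decision and have the same size $\delta<\theta$. List them without repetition as
\[
p_x=\{\tup{h_\xi(x),e_\xi(x)}\mid\xi<\delta\}.
\]
Modulo $\calU$, each $e_\xi$ is constant, and the $h_\xi$ are distinct, each being a constant or a member of $F$. Collecting the two kinds of $\xi$ separately gives a condition $q$ and some $s\in\Fn(F,2,\theta)$ such that
\[
p_x=q\cup s_x\quad\text{for almost all }x.
\]
As $\dom s_x$ misses $\dom p$ for almost all $x$, we have $q\supseteq p$.

Take $Y\in\calU$ on which the decision is constant, $p_x=q\cup s_x$, and \eqref{eq:cell} applies. Choose $f\in F\setminus\dom s$ with $Y_f=Y$, and let $t=s\cup\{\tup{f,1}\}$. If $q\in G$ and $x\in\calA^t$, then $x\in Y$ and $s_x\subseteq g$, so $p_x\in G$. Hence $q$ forces that $\calA^t$ is included in $\dot B$ or disjoint from it. By density, $\calA$ is maximal.
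\end{proof}

For uniform families we need a fine ultrafilter on a set of size $\lambda$. When $\lambda^{<\kappa}=\lambda$, which is taken for granted in \cite{rs}, Theorem~\ref{thm:bm} already provides one. The only purpose of the second lemma is to avoid that identity.

\begin{lem}\label{lem:thin}
If $\kappa$ is $\theta^+$-strongly compact and $\lambda$ is a cardinal with $\cf(\lambda)\geq\kappa$, then some $X\subseteq\power_\kappa(\lambda)$ with $\abs{X}\leq\lambda$ carries a fine $\theta^+$-complete ultrafilter.
\end{lem}

\begin{proof}
First let $\lambda$ be regular. Let $j\colon V\to M$ be the ultrapower given by Theorem~\ref{thm:bm}, and let $\delta=\sup j[\lambda]$. The set $[\id]\cap\delta$ shows that $\cf^M(\delta)<j(\kappa)$, and therefore $\delta<j(\lambda)$. For each limit $\alpha<\lambda$ fix a club $C_\alpha\subseteq\alpha$ of order type $\cf(\alpha)$, and let $C$ be the $\delta$th term of the image of this sequence under $j$. Then $C$ is club in $\delta$ and $j$ is continuous at cofinality $\omega$, so $E=j^{-1}[C]$ is unbounded in $\lambda$. Fix a bijection $b\colon E\to\lambda$ and put
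\[
X=\{b[C_\alpha\cap E]\mid\alpha<\lambda\text{ is a limit and }\cf(\alpha)<\kappa\}.
\]
The set $x^*=j(b)[C\cap j(E)]$ belongs to $j(X)$ and includes $j[\lambda]$. So the ultrafilter $\{Y\subseteq X\mid x^*\in j(Y)\}$ is as required.

Now let $\lambda$ be singular. Take regular cardinals $\lambda_i\geq\kappa$, for $i<\cf(\lambda)$, increasing to $\lambda$, with witnesses $X_i$ and $\calU_i$. Extend the tail filter on $\cf(\lambda)$, which is $\kappa$-complete, to a $\theta^+$-complete ultrafilter $\calD$. Then $X=\bigcup_iX_i$ and $\{Y\subseteq X\mid\{i\mid Y\cap X_i\in\calU_i\}\in\calD\}$ are as required.
\end{proof}

\section{Locks}\label{s:locks}

\subsection{One large cardinal}\label{ss:A}
All that remains for the first theorem is to count functions.

\begin{thmalph}
Let $\kappa>\theta$, and let $G$ be $V$-generic for $\Add(\theta,\kappa)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
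\item If $\mu$ is measurable in $V$ and $\theta<\mu\leq\kappa$, then in $V[G]$ every $\lambda\geq\mu$ carries a maximal $\theta$-independent family.
\item If $\kappa$ is $\theta^+$-strongly compact and $2^{<\kappa}=\kappa$ in $V$, then in $V[G]$ every cardinal $\lambda$ with $\cf(\lambda)\geq\kappa$ carries a uniform maximal $\theta$-independent family.
\end{enumerate}
\end{thmalph}

\begin{proof}
Suppose that, in $V$, we have $2^{<\nu}=\nu\leq\min\{\kappa,\lambda\}$ and a fine $\theta^+$-complete ultrafilter $\calU$ on some $X\subseteq\power_\nu(\lambda)$ with $\abs{X}\leq\lambda$. Choose injections $c_x\colon\power(x)\to\nu$ for $x\in X$. By fineness, the functions $x\mapsto c_x(S\cap x)$, for $S\subseteq\lambda$, are distinct modulo $\calU$, and at most $\nu$ of them are constant modulo $\calU$. Thus $\abs{F}\geq2^\lambda\geq\abs{\calU}$, and Lemma~\ref{lem:key} applies.

For (1), take $\nu=\lambda=X=\mu$ and any measure on $\mu$. We obtain a maximal family on $\mu$, which by Section~\ref{ss:families} is maximal on every larger cardinal.

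For (2), note that $\lambda$ is a cardinal of cofinality at least $\kappa$ in $V$ too. Take $\nu=\kappa$, with $X$ and $\calU$ from Lemma~\ref{lem:thin}. Each cell meets $\{x\in X\mid\gamma\in x\}$ for every $\gamma<\lambda$, so it is a cover of $\lambda$ by sets of size less than $\kappa$. Since $\cf(\lambda)\geq\kappa$ in $V[G]$, such a cover has at least $\lambda$ members. Hence $X$ and all of the cells have size $\lambda$, and we copy the family to $\lambda$ along a bijection.
\end{proof}

\subsection{Many measurable cardinals}\label{ss:B}
Assume $\GCH$, and let $I$ consist of $\omega$ and the non-measurable inaccessible cardinals. Define an iteration that forces with $\bbQ_\alpha=\Fn(\alpha^+,2,\alpha)^{V[G_\alpha]}$ at each $\alpha\in I$, adding $g_\alpha\colon\alpha^+\to2$, and is trivial at other stages. The support of a condition must be non-stationary in every inaccessible cardinal, and is otherwise unrestricted. Let $\bbP$ be the direct limit of the $\bbP_\beta$.

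Write $\alpha^*$ for the least inaccessible above $\alpha$, or $\infty$ if there is none. With the usual choice of names, $\bbP_{\alpha+1}\in V_{\alpha^*}$. The iterands after $\alpha$ are $\alpha^*$-closed, and a union of fewer than $\alpha^*$ supports is non-stationary in every inaccessible above $\alpha$. This gives two standard facts about each $\bbP_\beta$ with $\beta>\alpha$.
\begin{enumerate}[label=(\roman*)]
\item The quotient over $\bbP_{\alpha+1}$ is $\alpha^*$-closed, with lower bounds given by coordinatewise unions. So every sequence of ordinals of length less than $\alpha^*$ in the extension lies in $V[G_{\alpha+1}]$.
\item If $p$ forces that $\dot\eta$ is an ordinal, then some $q\leq p$ with $q\res(\alpha+1)=p\res(\alpha+1)$ forces $\dot\eta=\tau$ for a $\bbP_{\alpha+1}$-name $\tau$. To find $q$, mix conditions deciding $\dot\eta$ along a maximal antichain of $\bbP_{\alpha+1}$ below $p\res(\alpha+1)$.
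\end{enumerate}
By (i), an inaccessible $\beta$ is still regular in $V[G_\beta]$, which inductively justifies the closure of $\bbQ_\beta$. The increasing closure of the tails also ensures that $\bbP$ preserves $\ZFC$; see \cite{friedman}. We next prove the form of fusion that we need.

\begin{lem}\label{lem:fusion}
Let $\kappa$ be inaccessible and let $f\colon\kappa\to\kappa$ belong to $V[G_\kappa]$. There are, in $V$, a club $C\subseteq\kappa$ and a sequence of $\bbP_{\alpha+1}$-names $\tau_\alpha\in V_\kappa$ such that $f(\alpha)=\tau_\alpha^G$ for all $\alpha\in C$.
\end{lem}

\begin{proof}
Let $p_0$ force $\dot f\colon\kappa\to\kappa$. We build descending conditions $p_i$, and decreasing clubs $C_i$ that miss $\supp p_i$. Given these, let $\alpha_i$ be the least member of $C_i$ above all earlier $\alpha_k$. By (ii), choose $p_{i+1}\leq p_i$ that agrees with $p_i$ on $\alpha_i+1$ and forces $\dot f(\alpha_i)=\tau_{\alpha_i}$ for some $\bbP_{\alpha_i+1}$-name $\tau_{\alpha_i}\in V_\kappa$.

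At a limit $i<\kappa$ let $C_i=\bigcap_{k<i}C_k$, so that $\alpha_i=\sup_{k<i}\alpha_k$, and define $p_i$ coordinatewise. Below $\alpha_i$ the coordinates have stabilised, at $\alpha_i$ they are all trivial, and above $\alpha_i$ we take unions, using $i\leq\alpha_i$. The support of $p_i$ is the union of the earlier supports. It misses $\{\alpha_k\mid k<i\}$, which is club in $\alpha_i$, so $p_i$ is a condition. In the same way we obtain a limit $p_\kappa\leq p_0$, and it forces the conclusion for $C=\{\alpha_i\mid i<\kappa\}$.
\end{proof}

\begin{lem}\label{lem:gch}
$\bbP$ preserves cardinals and $\GCH$.
\end{lem}

\begin{proof}
By (i) it suffices to treat each $\bbP_\beta$, which we do by induction. Successor steps are the usual fact about $\Add(\alpha,\alpha^+)$, so we may assume that $\beta$ is a limit of members of $I$. Then $\abs{V_\beta}=\beta$ and $\abs{\bbP_\beta}\leq\beta^+$. Cardinals below $\beta$ are handled by (i), and those above by counting nice names, once we know that $V[G_\beta]$ has at most $(\beta^+)^V$ subsets of $\beta$.

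Given such a subset $B$, by (i) each $B\cap\alpha$ has a name in $V_\beta$. Let $f(\alpha)<\beta$ code one. Then $B$ is determined by $G_\beta$ and any cofinal restriction of $f$. If $\beta$ is singular, such a restriction lies in $V[G_{\cf(\beta)+1}]$, where $2^\beta=\beta^+$. If $\beta$ is inaccessible, Lemma~\ref{lem:fusion} describes such a restriction by one of $\beta^+$ ground-model sequences of names.
\end{proof}

\begin{thmalph}
Let $G\subseteq\bbP$ be $V$-generic. Then $V[G]\vDash\ZFC+\GCH$. If $\kappa$ is measurable in $V$, then $\kappa$ carries a maximal $\kappa$-independent family in $V[G]$, and $o(\kappa)^V=1+o(\kappa)^{V[G]}$. If $\kappa$ is not measurable in $V$, then it is not measurable in $V[G]$.
\end{thmalph}

\begin{proof}
The first assertion has been proved. Let $\calU\in V$ be a normal measure on $\kappa$ with ultrapower $j\colon V\to M$, and let $\hat\calU$ be the filter that it generates in $V[G]$. As $\kappa\notin I$, every $\kappa$-sequence of ordinals in $V[G]$ lies in $V[G_\kappa]$. A subset of $V$ of size less than $\kappa$ lies in some $V[G_\beta]$ with $\beta<\kappa$, and so is covered by a ground-model set of size less than $\kappa$. In particular $\hat\calU$ is $\kappa$-complete.

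Since $V_{\kappa+1}\subseteq M$, the function $\alpha\mapsto\bbP_\alpha$ represents $\bbP_\kappa$, and $\alpha\mapsto p\res\alpha$ represents $p$ for each $p\in\bbP_\kappa$. If $\tup{\sigma_\alpha\mid\alpha<\kappa}\in V$ is a sequence of $\bbP_\alpha$-names representing $\sigma$, it follows that
\begin{equation}\label{eq:los}
M[G_\kappa]\vDash\varphi(\sigma^G)\iff V[G_\alpha]\vDash\varphi(\sigma_\alpha^G)\text{ for almost all }\alpha.
\end{equation}
Indeed, some $p\in G_\kappa$ decides $\varphi(\sigma)$ over $M$, and by \L o\'s's theorem almost every $p\res\alpha$ decides $\varphi(\sigma_\alpha)$ in the same way. Note also that $o(\calU)=0$ if and only if $I\cap\kappa\in\calU$.

\begin{claim}\label{cl:positive}
If $o(\calU)>0$, then $\hat\calU$ is a normal measure, and $[h]_{\hat\calU}=[h]_\calU$ for every $h\colon\kappa\to\kappa$ in $V$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $f\colon\kappa\to\kappa$ be in $V[G]$, and take $\tau_\alpha$ from Lemma~\ref{lem:fusion}. Almost no $\alpha$ is in $I$, so we may regard the $\tau_\alpha$ as $\bbP_\alpha$-names. They represent a name $\tau$ with $\tau^G<j(\kappa)$, say $\tau^G=[k]_\calU$ where $k\colon\kappa\to\kappa$ is in $V$. By \eqref{eq:los}, $f=k$ almost everywhere. Applying this to characteristic functions, to regressive functions and to functions below $h$ proves the claim.
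\end{proof}

\begin{claim}\label{cl:zero}
If $o(\calU)=0$, then in $V[G]$ there is a maximal $\kappa$-independent family on $\kappa$, and no normal measure extends $\calU$.
\end{claim}

\begin{proof}[Proof of Claim]
In $V$, choose $f_\xi\in\prod_{\alpha\in I\cap\kappa}\alpha^+$ representing $\xi$ for each $\xi<\kappa^+$. Let $\tup{Y_\xi\mid\xi<\kappa^+}$ list the members of $\calU$ that are included in $I$, each at least $\kappa$ times. Let $\calA$ consist of the sets
\[
A_\xi=\{\alpha\in Y_\xi\mid g_\alpha(f_\xi(\alpha))=1\}.
\]
For $s\in\Fn(\kappa^+,2,\kappa)^{V[G]}$ put $s_\alpha=\{\tup{f_\xi(\alpha),s(\xi)}\mid\xi\in\dom s\}$, and fix $d\in V$ with $\dom s\subseteq d\subseteq\kappa^+$ and $\abs{d}<\kappa$. For $\alpha\in\bigcap_{\xi\in d}Y_\xi$, we have $\alpha\in\calA^s$ if and only if $s_\alpha\subseteq g_\alpha$.

\emph{Every cell is unbounded.} Take a $\bbP_\beta$-name for $s$ with $\beta<\kappa$, and any $p\in\bbP_\kappa$ forcing that it is a partial function $d\to2$. Almost every $\alpha$ exceeds $\beta$ and $\abs{d}$, lies in $\bigcap_{\xi\in d}Y_\xi\setminus\supp p$, and makes the $f_\xi(\alpha)$ distinct for $\xi\in d$. Putting a name for $s_\alpha$ at coordinate $\alpha$ extends $p$ and forces $\alpha\in\calA^s$. Now apply density.

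\emph{Every $B\subseteq\kappa$ that meets all members of $\calU$ includes a cell.} Apply Lemma~\ref{lem:fusion} to the characteristic function of $B$. For $\alpha\in C\cap I$, choose in $V$ a $\bbP_\alpha$-name $\sigma_\alpha$ for a condition of $\bbQ_\alpha$ that forces $\tau_\alpha=1$ if any condition does. The statement `$\sigma_\alpha^G$ forces $\tau_\alpha=1$' holds in $V[G_\alpha]$ for each $\alpha\in B\cap C\cap I$. By \eqref{eq:los} its truth value is constant almost everywhere, so it holds almost everywhere.

Let $s=\sigma^G\in\Fn(\kappa^+,2,\kappa)$, with $d$ as above. The function $\alpha\mapsto\{f_\xi(\alpha)\mid\xi\in d\}$ represents $d$. Apply \eqref{eq:los} to `$\dom s\subseteq d$' and to the fewer than $\kappa$ statements `$\tup{\xi,e}\in s$' for $\xi\in d$ and $e<2$. This gives $\sigma_\alpha^G=s_\alpha$ almost everywhere. So there is $Y\in\calU$, included in $I$, such that $\calA^s\cap Y\subseteq B$. Choosing $\xi\notin d$ with $Y_\xi=Y$, we obtain the cell $\calA^s\cap A_\xi\subseteq B$.

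Any subset of $\kappa$, or else its complement, meets all members of $\calU$. Hence $\calA$ is maximal $\kappa$-independent.

Finally, suppose that $\calW\supseteq\calU$ is a normal measure. For $\xi<\kappa$ let $B_\xi\in\calW$ be $A_\xi$ or its complement. The diagonal intersection of the $B_\xi$ is in $\calW$, so it includes a cell $\calA^s$. For $\xi\in\kappa\setminus\dom s$, the cell $\calA^s\setminus B_\xi$ is then included in $\xi+1$, a contradiction.
\end{proof}

Every measurable cardinal has a normal measure of rank $0$, so Claim~\ref{cl:zero} provides the families.

Now let $\calW$ be a normal measure on any $\kappa$ in $V[G]$. It lies in some $V[G_\beta]$, and $\bbP_\beta$ factors as $\Add(\omega,\omega_1)$ followed by an $\omega_2$-closed forcing. By Theorem~\ref{thm:hamkins}, $\calU=\calW\cap V$ is a normal measure in $V$. Thus no new measurable cardinals appear. Moreover $o(\calU)>0$ by Claim~\ref{cl:zero}, and so $\calW=\hat\calU$ by Claim~\ref{cl:positive}. The normal measures of $V[G]$ are therefore exactly the $\hat\calU$ with $o(\calU)>0$.

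We compute ranks by induction on $\kappa$. Let $h(\alpha)=o(\alpha)^{V[G]}$ for $\alpha<\kappa$. By the inductive hypothesis $h\in V$, and $1+h(\alpha)=o(\alpha)^V$ whenever $\alpha$ is measurable in $V$. If $o(\calU)>0$ then almost every $\alpha$ is measurable in $V$, so \eqref{eq:rank} and Claim~\ref{cl:positive} give
\[
1+o(\hat\calU)^{V[G]}=1+[h]_\calU=o(\calU)^V.
\]
The ranks of normal measures on $\kappa$ in $V[G]$ are thus exactly the $\rho$ with $1+\rho<o(\kappa)^V$. For $\kappa$ measurable in $V$, this says that $1+o(\kappa)^{V[G]}=o(\kappa)^V$.
\end{proof}

\section{The road ahead}\label{s:ahead}

Ryan-Smith \cite[\S5]{rs} asks for the consistency strength of a proper class of maximal $\aleph_1$-independent families. If small cells are allowed, then Theorem~A(1) and Kunen's lower bound show that it is exactly one measurable cardinal. We do not know the answer for uniform families.

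\begin{qn}
What is the consistency strength of a proper class of cardinals that carry uniform maximal $\aleph_1$-independent families?
\end{qn}

The hypothesis $2^{<\kappa}=\kappa$ was used only to code subsets of $x\in\power_\kappa(\lambda)$ by ordinals below $\kappa$.

\begin{qn}
Does Theorem~A(2) hold without it?
\end{qn}

\begin{thebibliography}{99}

\bibitem{bm} J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.

\bibitem{bn} O.~Ben-Neria, \emph{The structure of the Mitchell order -- I}, Israel J. Math. \textbf{214} (2016), 945--982; arXiv:1408.3613.

\bibitem{ef} M.~Eskew and V.~Fischer, \emph{Strong independence and its spectrum}, Adv. Math. \textbf{430} (2023); arXiv:2103.04063.

\bibitem{foreman} M.~Foreman, \emph{Calculating quotient algebras of generic embeddings}, Israel J. Math. \textbf{193} (2013), 309--341.

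\bibitem{friedman} S.-D.~Friedman, \emph{Fine structure and class forcing}, de Gruyter, 2000.

\bibitem{fm} S.-D.~Friedman and M.~Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.

\bibitem{gk} M.~Gitik and E.~Kaplan, \emph{Non-stationary support iterations of Prikry forcings and restrictions of ultrapower embeddings to the ground model}, Ann. Pure Appl. Logic \textbf{174} (2023); arXiv:2109.10618.

\bibitem{hamkins} J.~D.~Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.

\bibitem{jech} T.~Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

\bibitem{ketonen} J.~Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem{kunen} K.~Kunen, \emph{Maximal $\sigma$-independent families}, Fund. Math. \textbf{117} (1983), 75--80.

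\bibitem{rs} C.~Ryan-Smith, \emph{Proper classes of maximal $\theta$-independent families from large cardinals}, arXiv:2408.10137 (2024).

\bibitem{solovay} R.~M.~Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974, 365--372.

\bibitem{usuba} T.~Usuba, \emph{A note on $\delta$-strongly compact cardinals}, Topology Appl. \textbf{301} (2021); arXiv:2001.02124.

\end{thebibliography}

\end{document}
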